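\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\T}{\mathcal T}
\newcommand{\oO}{\overline\Omega}

\begin{document}

\title[Global determination from vortex echoes]{Global determination of smooth potentials from vortex echoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the recovery of a background potential from the motion of point vortices. We prove that the exit times of two vortex dipoles, launched one after the other, determine every smooth potential in a bounded planar domain up to an additive constant. No smallness, analyticity, convexity or non-trapping condition is imposed. For potentials bounded above the domain may be unbounded, so measurements at an arbitrarily small disc determine the potential everywhere outside it. In this generality one dipole is not enough. The proof is constructive. The first dipole carries a vortex to an interior point, and the second one is reflected by that vortex.
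\end{abstract}

\maketitle

\section{Introduction}

Point vortices $z_1,\dots,z_N\in\R^2$ with charges $\epsilon_j\in\{\pm1\}$ move in a background potential $Q:\R^2\to\R$ according to
\begin{equation}\label{ode}
\dot z_j=-\frac1\pi\sum_{m\ne j}\epsilon_m\frac{(z_j-z_m)^\perp}{|z_j-z_m|^2}+\epsilon_j\nabla^\perp Q(z_j),\qquad j=1,\dots,N,
\end{equation}
where $(u_1,u_2)^\perp=(u_2,-u_1)$ and $\nabla^\perp Q=(\nabla Q)^\perp$. This is the vortex motion law of the Gross--Pitaevskii equation with a critically scaled inhomogeneity \cite{KMS}. Two vortices of opposite charge form a \emph{dipole}. A dipole propels itself, so it can be sent through a region which is hidden from view, and one may ask what it reveals about $Q$ there.

This question was raised by Lai, Shankar, Spirn and Uhlmann \cite{LSSU}, who recovered potentials that are sufficiently flat. Lai and Zhou \cite{LZ} recovered the Taylor series of $Q$ at a suitably convex boundary point, and hence every real-analytic potential having such a point. A general smooth potential presents a new difficulty. It can trap dipoles, and it can screen whole regions from all but a narrow beam of trajectories.

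In this paper we show that a second dipole removes this difficulty completely. We obtain uniqueness and a reconstruction procedure for all smooth potentials that are bounded above, in all smooth domains. Only travel times are measured, and $Q$ need not be known anywhere in advance.

\subsection{Problem setup and main results}
Let $\Omega\subset\R^2$ be a connected open set with smooth nonempty boundary. It may be bounded or unbounded. Let $U$ be any open neighborhood of $\p\Omega$. Our only assumption on the potential is
\begin{equation}\label{hyp}
Q\in C^\infty(\R^2),\qquad \sup_\Omega Q<\infty .
\end{equation}
The second condition is automatic when $\Omega$ is bounded.

An experiment is specified by $\alpha=(x,y,t_0)$ and $(x',y')$, where $t_0>0$ and $x\neq y$, $x'\ne y'$ are points of $U\setminus\oO$. At time $0$ we release a dipole $\{a_+,a_-\}$ with $a_+=x$ and $a_-=y$, the subscript indicating the charge. At time $t_0$ we add a dipole $\{b_+,b_-\}$ with $b_+=x'$ and $b_-=y'$. From then on the four vortices obey \eqref{ode}. We record one number, the time that $b_+$ takes to enter $\Omega$ and come out again:
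\begin{align*}
\tau_Q(\alpha;x',y'):=\inf\{t>0:\ &b_+(t_0+t)\notin\Omega,\\
&b_+(t_0+t')\in\Omega\text{ for some }t'\in(0,t)\}.
\end{align*}
We set $\tau_Q=\infty$ if this does not happen while the solution exists. If $\tau_Q$ is finite, then $b_+(t_0+\tau_Q)\in\p\Omega$.

Only the leading behavior of $\tau_Q$ for small dipoles will be used. Let $\nu$ be the Euclidean inward unit normal of $\p\Omega$. We call $(q,\omega)$ \emph{inward} if $q\in\p\Omega$, $|\omega|=1$ and $\omega\cdot\nu(q)>0$. The notation $(x,y)\rightsquigarrow(q,\omega)$ means that
\[
x,y\to q\ \text{ in }U\setminus\oO,\qquad \frac{(x-y)^\perp}{|x-y|}\to\omega .
\]

\begin{definition}\label{def:echo}
For inward $(q,\omega)$, put
\[
T_Q(\alpha;q,\omega):=\liminf_{\alpha'\to\alpha,\ (x',y')\rightsquigarrow(q,\omega)}\ \frac{\tau_Q(\alpha';x',y')}{\pi|x'-y'|}.
\]
For $p\in\p\Omega$ and $\sigma>0$, the \emph{echo time} is
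\[
\T_Q(p,\sigma;q,\omega):=\liminf T_Q\big((x,y,t_0);q',\omega'\big),
\]
where $(x,y)\rightsquigarrow(p,\nu(p))$, $t_0/(\pi|x-y|)\to\sigma$ and $(q',\omega')\to(q,\omega)$.
\end{definition}

Thus both dipoles are small, and the second is much smaller than the first. The function $\T_Q$ is computed from $\tau_Q$ alone.

Echo times have a geometric meaning. By \eqref{hyp} we can fix an open set $W\supset\oO$ and a function $n\in C^\infty(\R^2)$ such that
\[
n=e^{-2\pi Q}\ \text{ in }W,\qquad \inf_{\R^2}n>0 .
\]
The metric $g=n^2|dx|^2$ is complete. Let $d$ be its distance function and let $r(x)=d(x,\p\Omega)$. We write $\gamma_{q,\omega}$ for the geodesic of unit $g$-speed that leaves $q$ in the direction $\omega$. For inward $(q,\omega)$ we put
\[
\ell(q,\omega)=\inf\{s>0:\gamma_{q,\omega}(s)\notin\Omega\}\in(0,\infty].
\]
By transversality at $q$, the function $\ell$ is lower semicontinuous.

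\begin{theorem}[Echo times]\label{thm:echo}
Assume \eqref{hyp}. Let $p\in\p\Omega$ and $0<n(p)\sigma<\ell(p,\nu(p))$, and put $P=\gamma_{p,\nu(p)}(n(p)\sigma)$. Then for every inward $(q,\omega)$,
\begin{equation}\label{echo lower}
n(q)\,\T_Q(p,\sigma;q,\omega)\ge\min\{\ell(q,\omega),\ d(q,P)+r(P)\}.
\end{equation}
If moreover $\gamma_{q,\omega}(s')=P$ for some $0<s'<\ell(q,\omega)$, then
\begin{equation}\label{echo upper}
n(q)\,\T_Q(p,\sigma;q,\omega)\le s'+r(P).
\end{equation}
\end{theorem}

In other words, the first dipole acts as a point reflector at $P$. This leads to our main result.

\begin{theorem}[Global determination]\label{thm:main}
Let $Q_1$ and $Q_2$ satisfy \eqref{hyp}. If $\tau_{Q_1}=\tau_{Q_2}$, or merely $\T_{Q_1}=\T_{Q_2}$, then $Q_1-Q_2$ is constant in $\Omega$.
\end{theorem}

The constant cannot be determined, since \eqref{ode} involves only $\nabla Q$. For bounded $\Omega$, which is the setting of \cite{LSSU,LZ}, the theorem covers every smooth potential. At the other extreme, $\Omega$ may be the exterior of an arbitrarily small disc. The times at which a vortex returns to that disc then determine $Q$, up to a constant, on the rest of the plane.

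The second dipole cannot be omitted from Theorem~\ref{thm:main}, even if much more than the exit time is recorded. By the \emph{exterior motion} of a dipole we mean the position of each of its vortices at all the times $t\geq0$ when that vortex lies outside $\Omega$.

\begin{theorem}[One dipole is not enough]\label{thm:one}
Let $\Omega$ be the strip $\{|x_2|<4\}$ or the exterior domain $\{|x|>1\}$. There are bounded smooth potentials $Q_1\ne Q_2$, supported in $\Omega$, with the following property. Every single dipole released at $x,y\notin\Omega$ with $0<|x-y|\le1$ has the same exterior motion for $Q_1$ and $Q_2$.
\end{theorem}

\begin{remark}
Our data differ from those of \cite{LZ}: we use one more dipole, and we record no exit positions. We do not decide whether one dipole determines every smooth potential in a \emph{bounded} domain. We also make no claim about stability. As in \cite{LZ}, the results concern the point vortex system \eqref{ode}.
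\end{remark}

\subsection{Methodology}
A small dipole follows a geodesic of $g$. This is the counterpart for \eqref{ode} of Kimura's principle for dipoles on curved surfaces \cite{Kimura,BK}, and it connects the one-dipole problem with lens rigidity. The classical result there is Mukhometov's theorem for simple conformal metrics \cite{Mu}. Stefanov \cite{Stefanov} has recently proved lens rigidity for all compact non-trapping surfaces with strictly convex boundary. Applied to dipoles, such theorems impose geometric conditions on the unknown potential. Some condition is unavoidable in that approach, because lens data do not even determine a radial metric with a low velocity zone \cite{GM}.

We use the interaction between vortices instead. The speed of a dipole is inversely proportional to its size, so the first dipole is effectively at rest during the flight of the second. We prove two facts about this flight. First, a close encounter with a resting vortex can turn the small dipole through any prescribed angle. Second, no encounter lets $b_+$ cover a $g$-distance faster than it would in free flight, even if the vortices exchange partners. These facts give Theorem~\ref{thm:echo}. Every point of $\Omega$ is joined to $\p\Omega$ by a shortest geodesic, and the echo can return along it. This is why trapping and conjugate points cause no trouble.

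Several ingredients have earlier sources. Creating point sources inside a medium by nonlinear interaction is an idea of Kurylev, Lassas and Uhlmann \cite{KLU18}, who also studied broken geodesics as data \cite{KLU10}. The integrability of three vortices without a potential goes back to Gr\"obli, and the scattering of a dipole by a third vortex is classical; see \cite{Aref}. The symmetrization \eqref{sym} is the one used by Delort and Schochet \cite{Delort,Schochet}. The passage from echo times to the metric is a form of Dix's method in reflection seismology \cite{Dix,dHHILU}. We prove the versions that we need.

Section~\ref{sec:prelim} treats the motion of a small dipole. Theorem~\ref{thm:echo} is proved in Section~\ref{sec:echo}, Theorem~\ref{thm:main} in Section~\ref{sec:global} and Theorem~\ref{thm:one} in Section~\ref{sec:one}. Appendix~\ref{sec:app} contains the three-vortex computation.

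\section{Some preliminary analysis}\label{sec:prelim}

The system \eqref{ode} can be written as $\dot z_j=\epsilon_j\nabla_{z_j}^\perp H$, so it conserves the energy
\begin{equation}\label{energy}
H=-\frac1\pi\sum_{j<m}\epsilon_j\epsilon_m\log|z_j-z_m|+\sum_jQ(z_j).
\end{equation}
For $\varphi\in C_c^\infty(\R^2)$ we also have
\begin{equation}\label{sym}
\begin{split}
\frac d{dt}\sum_j\epsilon_j\varphi(z_j)={}&-\frac1\pi\sum_{j<m}\epsilon_j\epsilon_m\big(\nabla\varphi(z_j)-\nabla\varphi(z_m)\big)\cdot\frac{(z_j-z_m)^\perp}{|z_j-z_m|^2}\\
&+\sum_j\nabla\varphi(z_j)\cdot\nabla^\perp Q(z_j).
\end{split}
\end{equation}
The right-hand side of \eqref{sym} is bounded by a constant depending only on $\varphi$, $Q$ and $N$, however close the vortices are to each other.

\subsection{Free flight of a small dipole}
Let $z_+,z_-$ be two of the vortices, with charges $+1$ and $-1$. Let $V$ be the velocity field induced by the remaining ones:
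\[
V(z)=-\frac1\pi\sum_{z_m\ne z_\pm}\epsilon_m\frac{(z-z_m)^\perp}{|z-z_m|^2}.
\]
Given a small parameter $\rho>0$ and a choice of time origin, put
\begin{equation}\label{scaling}
s=\frac t{\pi\rho},\qquad \xi=\frac{(z_+-z_-)^\perp}\rho .
\end{equation}
We regard the positions as functions of $s$ and denote $d/ds$ by a prime. Then \eqref{ode} gives
\begin{equation}\label{pair}
\begin{aligned}
z_+'&=\frac\xi{|\xi|^2}+\pi\rho\big(\nabla^\perp Q(z_+)+V(z_+)\big),\\
\xi'&=-\pi\big(\nabla Q(z_+)+\nabla Q(z_-)\big)+\pi\big(V(z_+)-V(z_-)\big)^\perp .
\end{aligned}
\end{equation}
In $W$ the formal limit as $\rho\to0$ is
\begin{equation}\label{geo}
z'=\frac{\xi}{|\xi|^2},\qquad \xi'=\nabla\log n(z).
\end{equation}
This is the Hamiltonian system of $\log(|\xi|/n(z))$. Its solutions with $|\xi|=n(z)$ are the pairs $(\gamma,\xi_\gamma)$, where $\gamma$ is a unit speed geodesic of $g$ and $\xi_\gamma=n(\gamma)^2\gamma'$.

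In the next two lemmas $\rho$ tends to zero along a sequence, and the solutions depend on $\rho$.

\begin{lemma}\label{lem:free}
Let $A\ne B$. Let $I$ be a compact interval, $s_0\in I$, and let $\gamma:I\to W\setminus\{A,B\}$ be a unit speed geodesic. Consider four-vortex solutions such that, at $s=s_0$, we have $(z_+,\xi)\to(\gamma,\xi_\gamma)$ and the other two vortices tend to $A$ and $B$. Then for small $\rho$ the solutions exist on $I$, these limits hold uniformly on $I$, and $z_+\to\gamma$ in $C^1(I)$. The same holds for a dipole alone, with $A$ and $B$ omitted.
\end{lemma}

\begin{proof}
Fix small neighborhoods of $A$, of $B$ and of the curve $(\gamma,\xi_\gamma)(I)$. While the solution stays in them, $V$ and $\nabla V$ are bounded near $z_\pm$ and $|z_+-z_-|=O(\rho)$. Hence \eqref{pair} differs from \eqref{geo} by $O(\rho)$, and the other two vortices have $s$-derivatives $O(\rho)$. By Gronwall's inequality the solution stays in these neighborhoods on all of $I$ when $\rho$ is small, and it converges uniformly. The convergence of $z_+'$ follows from \eqref{pair}.
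\end{proof}

\subsection{The speed after an encounter}
Lemma~\ref{lem:free} gives no information once the small dipole reaches $A$ or $B$. The next lemma holds after any number of such encounters.

\begin{lemma}\label{lem:speed}
Let $A,B,q\in W$ be distinct. Consider four-vortex solutions defined for $0\le s\le S_\rho$, where $S_\rho$ is bounded. Suppose that at $s=0$
\[
a_+\to A,\qquad a_-\to B,\qquad b_\pm\to q,\qquad |b_+-b_-|=\rho\,n(q).
\]
Let $K\subset W\setminus\{A,B\}$ be compact. Then $n(b_+)|b_+'|\to1$, uniformly over those $s\in[0,S_\rho]$ for which $b_+(s)\in K$.
\end{lemma}

\begin{proof}
Take times $s_\rho\in[0,S_\rho]$ with $b_+(s_\rho)\in K$. It suffices to prove the convergence at these times along a subsequence. We may therefore assume that $b_+(s_\rho)\to x\in K$, and that $a_+(s_\rho)$, $a_-(s_\rho)$, $b_-(s_\rho)$ tend to points $x_1,y_1,y_2$ of $\R^2\cup\{\infty\}$.

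The elapsed physical time $\pi\rho s_\rho$ tends to zero. Integrating \eqref{sym} and passing to the limit, we obtain
\[
\delta_x+\delta_{x_1}-\delta_{y_1}-\delta_{y_2}=\delta_A-\delta_B,
\]
where $\delta_\infty=0$. Since $x\notin\{A,B\}$, this forces $x_1=A$ and $\{y_1,y_2\}=\{x,B\}$.

Let $w$ be the difference between $b_+(s_\rho)$ and the negative vortex that tends to $x$. In \eqref{energy}, the four interactions between this pair and the other two vortices cancel in the limit. Therefore
\[
e^{\pi H}=\frac{|w|}{n(x)}\,|A-B|\,e^{\pi(Q(A)+Q(B))}\,(1+o(1)).
\]
At $s=0$ the same formula holds with $|w|/n(x)$ replaced by $\rho$. Conservation of $H$ gives $|w|/\rho\to n(x)$. The other two vortices are at a distance bounded below from $b_+(s_\rho)$, so
\[
|b_+'(s_\rho)|=\frac\rho{|w|}+O(\rho)\longrightarrow\frac1{n(x)}.\qedhere
\]
\end{proof}

\section{Determination of the echo times}\label{sec:echo}

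We first construct solutions that follow a broken geodesic. We then estimate $T_Q$ from both sides and pass to the limit in the first dipole.

\subsection{Deflection by a single vortex}
We identify $\R^2$ with $\C$, so that $u^\perp=-iu$.

\begin{proposition}\label{prop:broken}
Let $A\ne B$, and let $I$ be a compact interval with $0$ in its interior. Let $\gamma:I\to W\setminus\{B\}$ be a continuous curve which is a unit speed geodesic on each side of $0$. Assume that $\gamma(s)=A$ if and only if $s=0$. Then for all small $\rho$ there is a four-vortex solution, defined for $s\in I$, such that
\[
a_+\to A,\qquad a_-\to B,\qquad b_\pm\to\gamma\qquad\text{uniformly on }I,
\]
and $\xi=(b_+-b_-)^\perp/\rho\to\xi_\gamma$ locally uniformly on $I\setminus\{0\}$.
\end{proposition}

\begin{proof}
Put $n_0=n(A)$, and let $\omega_\pm=n_0\gamma'(0\pm)$ be the outgoing and incoming directions at $A$.

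\emph{Step 1. The encounter.} By Lemma~\ref{lem:three}, the system \eqref{ode} with $Q=0$ and charges $(+1,+1,-1)$ has a global solution $(Z_1,Z_2,Z_3)$ such that $Z_3=Z_1+Z_2$ and
\begin{equation}\label{asym}
|Z_1|\to\infty,\qquad \frac{Z_1}{|Z_1|}\to\pm\omega_\pm,\qquad iZ_2\to\omega_\pm\qquad\text{as }t\to\pm\infty .
\end{equation}
Put $\lambda=\rho n_0$, and take the four-vortex solution with initial data
\[
(b_+,a_+,b_-)=(A,A,A)+\lambda\,(Z_1,Z_2,Z_3)(0),\qquad a_-=B .
\]
In the variables $(z-A)/\lambda$ and $t/\lambda^2$, the first three vortices solve the three-vortex system with $Q=0$ up to errors $O(\lambda)$. They therefore converge to $(Z_1,Z_2,Z_3)$ on every bounded interval of $t/\lambda^2$, while $a_-\to B$. On such intervals $\xi\to n_0(Z_1-Z_3)^\perp=in_0Z_2$.

Let $M$ be a large number and put $X=\omega_+\cdot(b_+-a_+)$. By \eqref{asym} there is $t_M>0$ such that at the time $t=\lambda^2t_M$, for all small $\rho$,
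\begin{equation}\label{start}
X\ge2M\rho,\qquad |\xi-n_0\omega_+|\le1/M .
\end{equation}
The corresponding value of $s$ is $s_\rho=\rho n_0^2t_M/\pi$, which tends to zero. On $[0,s_\rho]$ the vortices $b_\pm$ and $a_+$ are within $O(\rho)$ of $A$.

\emph{Step 2. The escape.} Fix $0<\eta\le|A-B|/10$ such that the closed disc of radius $2\eta$ about $A$ lies in $W$. Let $s_*>0$ be a small number, to be fixed independently of $M$ and $\rho$. Consider the largest subinterval of $[s_\rho,s_*]$ starting at $s_\rho$ on which
\begin{equation}\label{boot}
\begin{gathered}
X\ge M\rho,\qquad |\xi-n_0\omega_+|\le n_0/10,\\
|b_+-A|\le\eta,\qquad |a_+-A|\le\eta,\qquad |a_--B|\le\eta .
\end{gathered}
\end{equation}
If $M\ge4n_0$, then on this interval $|b_+-b_-|\le2n_0\rho\le X/2$. So the segment $[b_+,b_-]$ is at distance at least $X/2$ from $a_+$. From \eqref{pair} and \eqref{ode} we get, with $C$ independent of $M$ and $\rho$,
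\begin{equation}\label{errors}
\begin{aligned}
\Big|b_+'-\frac\xi{|\xi|^2}\Big|&\le C\Big(\frac\rho X+\rho\Big),&\qquad |a_+'|&\le C\Big(\frac{\rho^2}{X^2}+\rho\Big),\\
|\xi'-\nabla\log n(b_+)|&\le C\Big(\frac\rho{X^2}+\rho\Big),& |a_-'|&\le C\rho .
\end{aligned}
\end{equation}
By \eqref{boot} we have $\omega_+\cdot\xi/|\xi|^2\ge0.7/n_0$. Hence $X'\ge1/(2n_0)$ when $M$ is large and $\rho$ is small. Integration over the interval now gives
\begin{equation}\label{integrals}
\int\frac\rho{X^2}\,ds\le\frac{2n_0}M,\qquad \int\Big(\frac\rho X+\frac{\rho^2}{X^2}\Big)ds\le C\rho\log\frac1\rho .
\end{equation}
It follows that $X\ge 2M\rho$, that $a_+\to A$ and $a_-\to B$ uniformly, and that
\[
|\xi-n_0\omega_+|\le C(M^{-1}+s_*),\qquad |b_+-A|\le Cs_*+o(1).
\]
We fix $s_*$ so small that these bounds are strictly better than \eqref{boot} for all large $M$ and all sufficiently small $\rho$, depending on $M$. Then the solution exists and satisfies \eqref{boot} on all of $[s_\rho,s_*]$.

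We compare with \eqref{geo}, using \eqref{start}, \eqref{errors}, \eqref{integrals} and Gronwall's inequality. This yields
\[
\limsup_{\rho\to0}\ \sup_{[s_\rho,s_*]}\big(|b_+-\gamma|+|\xi-\xi_\gamma|\big)\le C/M .
\]
Neither the solution nor $s_*$ depends on $M$. Letting $M\to\infty$ proves the asserted convergence on $[0,s_*]$.

\emph{Step 3. Conclusion.} Lemma~\ref{lem:free}, applied with $s_0=s_*$, extends the convergence to all $s\ge0$ in $I$. For $s\le0$ we repeat the argument backward in time, with $X=-\omega_-\cdot(b_+-a_+)$ and with $\omega_-$ in place of $\omega_+$ in the bounds for $\xi$.
\end{proof}

\subsection{The echo from a fixed dipole}

\begin{proposition}\label{prop:T}
Let $\alpha=(x,y,t_0)$. Suppose that the first dipole exists on $[0,t_0]$ and that $A=a_+(t_0)$ and $B=a_-(t_0)$ lie in $\Omega$. Then for every inward $(q,\omega)$,
\begin{equation}\label{T lower}
n(q)\,T_Q(\alpha;q,\omega)\ge\min\{\ell(q,\omega),\ d(q,A)+r(A),\ d(q,B)+r(B)\}.
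\end{equation}
If $\gamma_{q,\omega}(s')=A$ for some $0<s'<\ell(q,\omega)$, then
\begin{equation}\label{T upper}
n(q)\,T_Q(\alpha;q,\omega)\le s'+r(A).
\end{equation}
\end{proposition}

\begin{proof}
\emph{The lower bound.} We may assume that $S=n(q)T_Q(\alpha;q,\omega)$ is finite. Take a sequence of experiments that realizes the lower limit in Definition~\ref{def:echo}. Use \eqref{scaling} with $\rho=|x'-y'|/n(q)$, and put the time origin at the second launch. At $s=0$ we have $a_+\to A$, $a_-\to B$ and $(b_+,\xi)\to(q,n(q)\omega)$. The rescaled exit times $S_\rho=\tau_Q/(\pi\rho)$ tend to $S$.

Let $s_1$ be the smaller of $\ell(q,\omega)$ and the first positive time at which $\gamma_{q,\omega}$ meets $\{A,B\}$. For $s<s_1$, Lemma~\ref{lem:free} shows that $b_+\to\gamma_{q,\omega}$ in $C^1([0,s])$. By transversality at $q$, the vortex $b_+$ crosses $\p\Omega$ once near time $0$ and then stays in $\Omega$ up to time $s$. So $S_\rho>s$ for small $\rho$, and hence $S\ge s_1$. If $s_1=\ell(q,\omega)$, we are done.

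Otherwise $P:=\gamma_{q,\omega}(s_1)\in\{A,B\}$. For small $\eta>0$ define
\begin{gather*}
G=[2\eta,r(P)]\setminus\big(d(A,B)-\eta,\ d(A,B)+\eta\big),\\
f(z)=\big|G\cap[0,d(P,z)]\big|,\qquad K=\{z:d(P,z)\in G\},
\end{gather*}
where $|\cdot|$ is Lebesgue measure. The set $K$ is compact, lies in $\oO$, and contains neither $A$ nor $B$. The function $f$ is $1$-Lipschitz for $d$ and is locally constant outside $K$. By Lemma~\ref{lem:speed}, the function $f(b_+(s))$ has Lipschitz constant at most $1+o(1)$ on $[0,S_\rho]$.

For small $\rho$ this function vanishes at $s=s_1-\eta$. At $s=S_\rho$ it equals $|G|\ge r(P)-4\eta$, because $b_+(S_\rho)\in\p\Omega$. Therefore
\[
S-(s_1-\eta)\ge r(P)-4\eta .
\]
Letting $\eta\to0$ gives $S\ge s_1+r(P)\ge d(q,P)+r(P)$, which proves \eqref{T lower}.

\emph{The upper bound.} After decreasing $s'$, we may assume that it is the first positive time at which $\gamma_{q,\omega}$ meets $A$. Define $\gamma(s)=\gamma_{q,\omega}(s+s')$ for $s\le0$. For $s\ge0$ let $\gamma$ be a shortest geodesic from $A$ to $\p\Omega$, continued past its endpoint. It meets $\p\Omega$ orthogonally at $s=r(A)$.

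Let $I=[-s'-\eta,\,r(A)+\eta]$. If $\eta>0$ is small, then $\gamma(I)\subset W$, and $\gamma(s)\in U\setminus\oO$ for $s\in I\setminus[-s',r(A)]$.

We may also assume that $B\notin\gamma(I)$. Indeed, $T_Q$ is lower semicontinuous in $\alpha$ by its definition, and the flow map $(x,y)\mapsto(A,B)$ is a local diffeomorphism. So it is enough to prove \eqref{T upper} after arbitrarily small displacements of $B$ with $A$ fixed.

Take the solutions of Proposition~\ref{prop:broken}. Choose $\eta_\rho\downarrow0$ so slowly that the points
\[
x'=b_+(-s'-\eta_\rho),\qquad y'=b_-(-s'-\eta_\rho)
\]
lie in $U\setminus\oO$. Then $(x',y')\rightsquigarrow(q,\omega)$ and $|x'-y'|/\rho\to n(q)$. At the same instant, $(a_+,a_-)\to(A,B)$. Flow this pair backward for the time $t_0$ under the two-vortex system. The resulting positions tend to $(x,y)$, so they lie in the open set $U\setminus\oO$ when $\rho$ is small.

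We have thus realized our solutions as experiments $(\alpha';x',y')$ with $\alpha'\to\alpha$. For small $\rho$ we have $b_+(0)\in\Omega$. For each fixed $s\in(r(A),r(A)+\eta]$ and small $\rho$ we have $b_+(s)\notin\Omega$. Hence
\[
\tau_Q(\alpha';x',y')\le\pi\rho\,\big(s'+r(A)+o(1)\big),
\]
and \eqref{T upper} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:echo}}

\begin{proof}
Let $(x,y)\rightsquigarrow(p,\nu(p))$ and $t_0/(\pi|x-y|)\to\sigma$. With $\rho=|x-y|/n(p)$ we have $t_0/(\pi\rho)\to n(p)\sigma$. By Lemma~\ref{lem:free} for a dipole alone, the first dipole eventually exists up to time $t_0$, and both $A=a_+(t_0)$ and $B=a_-(t_0)$ tend to $P\in\Omega$. The bound \eqref{echo lower} now follows from \eqref{T lower} and the lower semicontinuity of $\ell$.

Suppose that $\gamma_{q,\omega}(s')=P$ with $0<s'<\ell(q,\omega)$. Consider the geodesic through $A$ whose direction at $A$ is that of $\gamma_{q,\omega}'(s')$. As $A\to P$, it converges in $C^1$ to $\gamma_{q,\omega}$ on compact intervals. By transversality it enters $\Omega$ at an inward pair $(q',\omega')\to(q,\omega)$, and then reaches $A$ after a length $s'+o(1)$ without leaving $\Omega$. Applying \eqref{T upper} to $(q',\omega')$ and passing to the limit gives \eqref{echo upper}.
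\end{proof}

\section{Global reconstruction of smooth potentials}\label{sec:global}

For $p\in\p\Omega$ let
\[
\kappa(p)=\sup\{s>0:\ r(\gamma_{p,\nu(p)}(s))=s\}\in(0,\infty]
\]
be the boundary cut distance. Fix a component $\Gamma$ of $\p\Omega$. Let $u\mapsto c(u)$ be its parametrization by Euclidean arclength, with $\Omega$ on the left; here $u$ ranges over a line or a circle. Put
\[
\Sigma=\{(u,s):0<s<\kappa(c(u))\},\qquad E(u,s)=\gamma_{c(u),\nu(c(u))}(s).
\]
We use the following standard properties of boundary normal coordinates for a complete metric; see \cite[Section 2.1]{KKL}.
\begin{enumerate}
\item[(i)] The set $\Sigma$ is open and connected. The map $E$ is a local diffeomorphism on $\Sigma$ and up to $s=0$, and $E^*g=ds^2+J(u,s)^2du^2$ with $J>0$.
\item[(ii)] If $0<s<\kappa(p)$, the normal geodesic from $p$ minimizes beyond $P=\gamma_{p,\nu(p)}(s)$. Hence $d$ is smooth near $(p,P)$, and the shortest geodesic from $q$ to $P$ depends smoothly on $q$ near $p$.
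\item[(iii)] Every point of $\Omega$ is the endpoint of a shortest geodesic from $\p\Omega$. Hence the union of the sets $E(\Sigma)$, taken over all components $\Gamma$, is dense in $\Omega$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We reconstruct $\nabla Q$ on $E(\Sigma)$ from $\T_Q$ in five steps.

\emph{Step 1. The cut distance.} A normal geodesic that has reached distance $s$ from $\p\Omega$ needs at least a further length $s$ to leave $\Omega$. Therefore
\begin{equation}\label{2kappa}
\ell(p,\nu(p))\ge2\kappa(p).
\end{equation}
Apply Theorem~\ref{thm:echo} with $(q,\omega)=(p,\nu(p))$, and write $s=n(p)\sigma$. If $s<\kappa(p)$, then $d(p,P)=r(P)=s$, and the two bounds give $\T_Q=2\sigma$. If $\kappa(p)<s<2\kappa(p)$, then $r(P)<s$, and \eqref{echo upper} gives $\T_Q<2\sigma$. With the convention $\inf\emptyset=\infty$, we conclude that
\begin{equation}\label{cut}
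\frac{\kappa(p)}{n(p)}=\inf\{\sigma>0:\ \T_Q(p,\sigma;p,\nu(p))<2\sigma\}.
\end{equation}

\emph{Step 2. Distances to the reflector.} Let $s=n(p)\sigma<\kappa(p)$. By \eqref{2kappa} and the lower semicontinuity of $\ell$, we have $\ell(q,\omega)>d(q,P)+s$ for all $(q,\omega)$ near $(p,\nu(p))$. For these pairs, \eqref{echo lower} gives
\[
n(q)\,\T_Q(p,\sigma;q,\omega)\ge d(q,P)+s .
\]
By \eqref{echo upper}, equality holds when $\omega$ is the initial direction of the shortest geodesic from $q$ to $P$. By (ii) this direction tends to $\nu(p)$ as $q\to p$. Consequently, for every sufficiently small neighborhood $\mathcal V$ of $\nu(p)$ and all $q\in\p\Omega$ close enough to $p$,
\begin{equation}\label{R}
\mathcal R(q;p,\sigma):=\min_{\omega\in\mathcal V}\T_Q(p,\sigma;q,\omega)=\frac{d(q,P)+s}{n(q)} .
\end{equation}
The germ of this function at $q=p$ is thus determined by $\T_Q$.

\emph{Step 3. The potential on $\Gamma$.} Let $p=c(u)$. The function $u'\mapsto d(c(u'),P)$ has a minimum at $u'=u$. So \eqref{R} gives
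\[
\frac d{du}\log n(c(u))=-\frac{\p}{\p u'}\Big|_{u'=u}\log\mathcal R(c(u');c(u),\sigma).
\]
This determines $n$ on $\Gamma$ up to a constant factor. Adding a constant to $Q$ changes neither $\T_Q$ nor $\nabla Q$, so we may normalize $n(c(0))=1$. Then $n|_\Gamma$ is known, and \eqref{cut} determines $\Sigma$. By \eqref{R}, for each $(u,s)\in\Sigma$ we also know
\[
D(u',u,s):=d\big(c(u'),E(u,s)\big)\qquad\text{for $u'$ near $u$.}
\]

\emph{Step 4. The metric in normal coordinates.} We now know the function
\[
h(u,s)=\p_{u'}^2D(u',u,s)\big|_{u'=u}\qquad\text{on }\Sigma .
\]
The function $D$ is smooth near $u'=u$ and satisfies $D\ge s$, with equality at $u'=u$. Writing $\delta=u'-u$, we have $D=s+\frac12h\delta^2+\delta^3D_1$ with $D_1$ smooth. Thus
\begin{equation}\label{expand}
\p_sD=1+\tfrac12(\p_sh)\,\delta^2+O(\delta^3),\qquad \p_uD=-h\delta+O(\delta^2).
\end{equation}
The coefficient of $\delta^2$ in the eikonal equation $(\p_sD)^2+J^{-2}(\p_uD)^2=1$ is
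\begin{equation}\label{riccati}
\p_sh+J^{-2}h^2=0 .
\end{equation}

We claim that $h$ does not vanish. Put $P=E(u,s)$, and let $v(u')$ be the $g$-gradient of $d(c(u'),\cdot)$ at $P$. Then $c(u')=\exp_P(-D\,v(u'))$. If $h(u,s)=0$, then \eqref{expand} shows that $dv/du'=0$ at $u'=u$. Since $\p_{u'}D=0$ there as well, we would get $dc/du=0$, which is false. So \eqref{riccati} determines $J$ through
\[
J^{-2}=\p_s(1/h).
\]

\emph{Step 5. Return to Euclidean coordinates.} The known metric $ds^2+J^2du^2$, with the orientation $du\wedge ds$, makes $\Sigma$ a connected Riemann surface. Since $g$ is conformally Euclidean, $E:\Sigma\to\C$ is holomorphic. It extends continuously to $s=0$ with $E(u,0)=c(u)$.

These properties characterize $E$. Suppose that $\widetilde E$ has them too. Near a point of $\Gamma$, use the local inverse of $E$ near $s=0$ to form $\widetilde E\circ E^{-1}-\mathrm{id}$. This function is holomorphic on one side of a smooth arc, is continuous up to the arc, and vanishes on it. Its extension by zero is holomorphic by Morera's theorem, so it vanishes identically. Thus $\widetilde E=E$ on an open subset of $\Sigma$, and therefore on all of $\Sigma$.

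The map $E$ is now known. Since $n(E)\,|\p_sE|=1$, we obtain
\[
Q(E(u,s))=\frac1{2\pi}\log|\p_sE(u,s)|
\]
in the normalization of Step 3.

It follows that two potentials with the same echo times have the same set $E(\Sigma)$ and the same gradient on it. This holds for every component $\Gamma$. By (iii) and continuity, $\nabla Q_1=\nabla Q_2$ in $\Omega$. Since $\Omega$ is connected, $Q_1-Q_2$ is constant there.
\end{proof}

\section{Non-uniqueness for a single dipole}\label{sec:one}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Write $w=a_+-a_-=(w_1,w_2)$. If $Q$ vanishes at the initial positions, conservation of \eqref{energy} gives
\begin{equation}\label{size}
|w|=|w(0)|\,e^{-\pi(Q(a_+)+Q(a_-))}.
\end{equation}

\emph{The strip.} Take a nonzero function $\beta\in C_c^\infty((-1,1))$ with $\beta\le0$. For $|\mu|<1$ let $Q^\mu(x)=\beta(x_2-\mu)$. We show that the exterior motion does not depend on $\mu$.

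Since $\nabla^\perp Q^\mu$ is horizontal, $w_2$ is constant, and the height $\eta$ of $a_+$ satisfies $\dot\eta=-w_1/(\pi|w|^2)$. If the dipole does not initially move toward the strip, it moves uniformly for all $t\geq 0$, whatever $\mu$ is. Otherwise $w_1(0)\ne0$. By \eqref{size} and $\beta\le0$, the size $|w|$ is bounded and $|w_1|\ge|w_1(0)|$. So $w_1$ keeps its sign, and $\eta$ moves monotonically with speed bounded below.

For given initial data, \eqref{size} now expresses $w$ as a function of $\eta-\mu$, and this function does not depend on $\mu$. The same is true of $\dot a_\pm$. These velocities equal the initial velocity $v$ when $|\eta-\mu|\ge2$. Hence $a_\pm(t)=a_\pm(0)+vt$ before the layer $|\eta-\mu|\le2$ is crossed, and afterwards
\[
a_\pm(t)=a_\pm(0)+vt+\int_{\mu-2}^{\mu+2}\frac{\dot a_\pm-v}{|\dot\eta|}\,d\eta .
\]
The integral is independent of $\mu$. The motion is therefore independent of $\mu$ whenever $|\eta|\ge3$. Since $|w_2|\le1$, this includes all times at which one of the vortices is outside $\Omega$.

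\emph{The exterior of a disc.} Let $\varphi$ be a nonzero smooth function supported in the unit disc centered at $(100,0)$. Take $Q_1=0$ and $Q_2=\delta\varphi$ with $\delta>0$ small. By \eqref{size}, $|w|\le2$.

The two motions coincide until a vortex reaches $\operatorname{supp}\varphi$. If this happens, then at that moment $w^\perp$ makes an angle less than $1/20$ with the positive $x_1$-axis. As long as this angle is at most $1/10$, the horizontal velocity of $a_+$ is at least $1/(2\pi|w|)$, provided $\delta$ is small. The direction of $w$ turns at a rate at most $C\delta/|w|$. So it turns by at most $2\pi C\delta$ per unit of horizontal distance.

For small $\delta$, the angle therefore stays below $1/10$ until $a_+$ reaches the line $x_1=105$. After that the dipole moves uniformly to the right. Thus for both potentials, neither vortex ever returns to the unit disc.
\end{proof}

\appendix
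\section{A lemma on three vortices}\label{sec:app}

In complex notation, the system \eqref{ode} with $Q=0$ reads
\begin{equation}\label{free}
\dot Z_j=\frac i\pi\sum_{m\ne j}\frac{\epsilon_m}{\overline Z_j-\overline Z_m}.
\end{equation}

\begin{lemma}\label{lem:three}
For any unit complex numbers $\omega_-$ and $\omega_+$, the system \eqref{free} with charges $(+1,+1,-1)$ has a solution, defined for all $t\in\R$, which satisfies $Z_3=Z_1+Z_2$ and \eqref{asym}.
\end{lemma}

\begin{proof}
The quantity $Z_1+Z_2-Z_3$ is conserved, and we take it to be zero. Write
\[
\zeta=Z_1-Z_2=Re^{i\theta},\qquad \overline Z_1Z_2=L+iY,\qquad \Delta=|Z_1|^2-|Z_2|^2,
\]
with $L$ and $Y$ real. Then \eqref{free} becomes
\[
\dot Z_1=\frac i\pi\,\frac{\overline Z_1}{\overline Z_2\,\overline\zeta},\qquad
\dot Z_2=-\frac i\pi\,\frac{\overline Z_2}{\overline Z_1\,\overline\zeta}.
\]
It follows that
\begin{equation}\label{red}
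\frac d{dt}(\overline Z_1Z_2)=-\frac i\pi\Big(\frac{Z_1}\zeta+\frac{\overline Z_2}{\overline\zeta}\Big)=-\frac{i\Delta}{\pi R^2},\qquad
\overline\zeta\,\dot\zeta=\frac i\pi\Big(\frac{\overline Z_1}{\overline Z_2}+\frac{\overline Z_2}{\overline Z_1}\Big).
\end{equation}
In particular $L$ is conserved. So is $e^{\pi H}=|Z_1||Z_2|/R$.

Given $L>1/2$, choose real initial data $Z_1>Z_2>0$ with $Z_1Z_2=Z_1-Z_2=L$. Then $e^{\pi H}=1$, and along the solution
\[
|Z_1||Z_2|=R,\qquad R^2=L^2+Y^2,\qquad |Z_1|^2+|Z_2|^2=R^2+2L .
\]
The three mutual distances are $R$, $|Z_1|$ and $|Z_2|$. They are bounded below, because $R\ge L$ and $|Z_j|^2\ge R^2/(R^2+2L)$ for $j=1,2$. So the solution is global. Moreover,
\[
\Delta^2=(R^2+2L)^2-4R^2=\big((R-1)^2+2L-1\big)\big((R+1)^2+2L-1\big)>0 .
\]
Thus $\Delta$ stays positive. The ratio $\Delta/R^2$ is bounded below by a positive constant, and it tends to $1$ as $R\to\infty$.

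Taking imaginary parts in \eqref{red}, we find
\[
\dot Y=-\frac\Delta{\pi R^2},\qquad \dot\theta=\frac{L(R^2+2L)}{\pi R^4}.
\]
Hence $Y\to\mp\infty$ and $R\to\infty$ as $t\to\pm\infty$. The substitution $Y=L\tan\phi$ shows that $\theta$ has finite limits $\theta_\pm$ as $t\to\pm\infty$, and that
\[
\Theta(L):=\theta_+-\theta_-=\int_{-\pi/2}^{\pi/2}\frac{R^2+2L}{\sqrt{(R^2+2L)^2-4R^2}}\,d\phi,\qquad R=\frac L{\cos\phi}.
\]
The integrand is bounded, locally uniformly in $L>1/2$, so $\Theta$ is continuous. As $L\downarrow1/2$ the integrand tends to $(R^2+1)/|R^2-1|$, which is not integrable at $\phi=\pm\pi/3$. By Fatou's lemma, $\Theta(L)\to\infty$. Therefore $e^{i\Theta(L)}$ takes every value on the unit circle.

As $t\to\pm\infty$ we have $|Z_1|^2=(R^2+2L+\Delta)/2\sim R^2$, and so $|Z_2|\to1$. Consequently
\[
\frac{Z_1}{|Z_1|}\to e^{i\theta_\pm},\qquad iZ_2=\frac{iL-Y}{\overline Z_1}\to\pm e^{i\theta_\pm}.
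\]
Choose $L$ with $e^{i\Theta(L)}=-\omega_+/\omega_-$, and rotate the solution so that $e^{i\theta_+}=\omega_+$. Then $e^{i\theta_-}=-\omega_-$, and \eqref{asym} holds.
\end{proof}

\end{document}
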